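\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{Sharp decay of conical averages in two ranges of dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The decay rate of conical averages of Fourier transforms of $\alpha$-dimensional measures is determined, for cones of every dimension $d\geq 4$, when $\alpha\leq d/2$ and when $\alpha \geq d-2/(d-1)$. In between, the known lower bounds are strictly improved. The proof for large $\alpha$ combines narrow decoupling with the multilinear Kakeya inequality at every level of narrowness. The proof for small $\alpha$ uses the planar Furstenberg set estimate of Ren and Wang.
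\end{abstract}

\maketitle

\section{Introduction}

By duality, the average decay of Fourier transforms of measures over a cone is governed by $L^2$ estimates for the wave equation against fractal measures \cite{cho}. Such estimates in turn bound the set on which a solution fails to converge to its initial data \cite{bbcr,hkl}. In this work the decay rate is found in two new ranges, for every cone of dimension at least four.

Let $\Gamma^d=\{(\xi,|\xi|)\in\R^{d+1}:1\leq|\xi|\leq 2\}$, with surface measure $\sigma_\Gamma$, and let $c_\alpha(\mu)=\sup_{x,r}r^{-\alpha}\mu(B(x,r))$. Denote by $\beta(\alpha,\Gamma^d)$ the supremum of the exponents $\beta$ for which
\[ \int |\widehat{\mu}(R\xi)|^2\,d\sigma_\Gamma(\xi)\lesssim_\beta \|\mu\|\,c_\alpha(\mu)R^{-\beta} \]
holds for all $R>0$ and all Borel measures $\mu$ on the unit ball of $\R^{d+1}$. This number is known when $d=2$ \cite{erdogan}, and when $d=3$ or $d\leq\alpha\leq d+1$ (see \cite{cho}). From now on, $d\geq4$ and $0<\alpha\leq d$.

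Cho, Ham and Lee \cite{cho} showed that
\begin{equation}\label{upper} \beta(\alpha,\Gamma^d)\leq\min\left\{\alpha,\frac{\alpha+d-2}{2}\right\}, \end{equation}
and conjectured that equality holds. They proved equality for $\alpha\leq\frac{d-1}{2}$, and the lower bound $\frac{2\alpha+d-1}{4}$ for $\frac{d-1}{2}<\alpha\leq\frac{d+3}{2}$. For $\frac{d+1}{2}<\alpha<d$, Harris \cite{harris} improved this to $\alpha-1+\frac{d-\alpha}{d-1}$. Recently Du, Harris and Li \cite[Corollary 2.3]{dhl} obtained a piecewise affine bound which is better than that of \cite{harris} except at $\alpha=d-1$. Their bound is sharp when $d=4$ and $\alpha\geq 19/5$, and these were the only known cases of equality in \eqref{upper} with $\frac{d-1}{2}<\alpha<d$.

The main results here are the two lower bounds
\begin{align}
\label{main1} \beta(\alpha,\Gamma^d)&\geq\min\left\{\frac{\alpha+d-2}{2},\frac{d\alpha}{d+1}\right\},\\
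\label{main2} \beta(\alpha,\Gamma^d)&\geq\min\left\{\alpha,\frac{d-1}{2}+\frac{\alpha}{d}\right\}.
\end{align}
They are proved in Theorems \ref{thm1} and \ref{thm2}. Together with \eqref{upper}, they give
\begin{equation}\label{sharp} \beta(\alpha,\Gamma^d)=\begin{cases}\alpha&\text{if } 0<\alpha\leq\frac d2,\\[2pt] \frac{\alpha+d-2}{2}&\text{if } d-\frac{2}{d-1}\leq\alpha\leq d.\end{cases} \end{equation}

The right side of \eqref{main1} is concave in $\alpha$. Comparing it with the bound of \cite{dhl} at the breakpoints of the latter shows that it is strictly larger on $\left(\frac{d+1}{2},d\right)$, except where that bound was already sharp. On $\left(\frac{d-1}{2},\frac{d+1}{2}\right]$, \eqref{main2} is strictly larger than the bound of \cite{cho}. Hence the lower bound is improved at every $\alpha$ for which the exact value was unknown. By the reduction in \cite[Section 2]{dhl}, \eqref{sharp} also confirms the conjecture of Barcel\'o, Bennett, Carbery and Rogers on divergence sets of the wave equation, as stated there, for Sobolev exponents $\frac12<s\leq\frac{d}{2(d-1)}$ and $\frac d4\leq s\leq\frac d2$.

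There is little room to lengthen the intervals in \eqref{sharp} in high dimensions. When $d\geq6$, the inequality \eqref{upper} is strict for $\frac{d+1}{2}<\alpha<d-\frac{2}{d-3}$ \cite[Section 2]{dhl}. When $d=4$, the endpoint $\alpha=2$ of the first interval is optimal, by \eqref{upper}. The present work does not determine $\beta(\alpha,\Gamma^d)$ between the two intervals. In particular, for $d=4$ the conjecture of Cho, Ham and Lee remains open when $2<\alpha<10/3$.

The proof of \eqref{main1} builds on the broad--narrow method of Bourgain and Guth \cite{bg}, in the form used by Du and Zhang \cite{duzhang} and adapted to the cone in \cite{harris,dhl}. Instead of stopping at the first broad scale, the decoupling is continued with a smaller exponent. The broadness is used to show that, at all later scales, the relevant planks hold less mass than the Knapp example would allow.

The proof of \eqref{main2} is geometric. A two-ends reduction, as in \cite{wolff}, leads to an incidence problem between points and planks. This is encoded in a function of four scales, in the spirit of the branching functions of \cite{ks,os}. The Furstenberg estimate of Ren and Wang \cite{renwang} and a double counting argument like Kaufman's \cite{kaufman} constrain the derivatives of this function, and a maximum principle finishes the proof.

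\subsection{Notation}

Let $n=d+1$ and $m=d-1$, and write points of $\R^n$ as $x=(u,y,v)\in\R\times\R^m\times\R$. For $\theta\in\R^m$ let
\[ \gamma(\theta)=(1,\theta,|\theta|^2/2),\qquad U_\theta(x)=\langle x,\gamma(\theta)\rangle,\qquad Y_\theta(x)=y+v\theta. \]
Then
\begin{equation}\label{shear} U_\theta=U_{\theta'}+\langle\theta-\theta',Y_{\theta'}\rangle+\tfrac12|\theta-\theta'|^2v,\qquad Y_\theta=Y_{\theta'}+(\theta-\theta')v. \end{equation}
The cone $\Gamma^d$ is covered by finitely many linear images of the piece with extension operator
\[ Ef(x)=\int_{[1,2]\times[0,1)^m}e^{2\pi i\lambda U_\theta(x)}f(\lambda,\theta)\,d\lambda\,d\theta. \]
For a dyadic cube $\tau\subseteq[0,1)^m$, its lowest corner is $\theta_\tau$, and $f_\tau$ is the restriction of $f$ to $\theta\in\tau$. The number of dyadic cubes of side $\sim r$ meeting a set $S$ is $|S|_r$. Conditional Shannon entropy is written $H(Z\mid Z')$. Gibbs' inequality states that $\E\log\omega(Z,Z')\leq-H(Z\mid Z')$ if $\omega\geq0$ and $\sum_z\omega(z,z')\leq1$ for every $z'$.

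\section{Discretisation and known inequalities}

A finite set $X\subseteq\R^n$ will be called an \emph{$\alpha$-set} if $\#(X\cap B(x,r))\leq C_dr^\alpha$ for all $x$ and all $r\geq1$, where $C_d$ is a large constant. Let $S(R)$ be the least constant such that
\[ \sum_{x\in X}|Ef(x)|^2\leq S(R)\|f\|_2^2 \]
for every $\alpha$-set $X$ in a ball of radius $R$. Let $\kappa(\alpha)=\limsup_{R\to\infty}\log_RS(R)$. This is non-negative and non-decreasing in $\alpha$. The following reduction is standard.

\begin{lemma}\label{discrete} $\beta(\alpha,\Gamma^d)\geq\alpha-\kappa(\alpha)$. \end{lemma}

\begin{proof} Let $\nu$ be a measure on $B(0,R)$ with $\nu(B(x,r))\leq r^\alpha$. For dyadic $\Lambda\geq1$, any cube of side $r\geq 1$ contains $\lesssim\Lambda r^\alpha$ unit cubes with $\nu$-measure $\sim1/\Lambda$. List these unit cubes so that those in any dyadic cube are consecutive, and deal them cyclically into $\Lambda$ classes. Choosing a point of each cube at which $|Ef|$ is nearly maximal turns each class into an $\alpha$-set. The values $\Lambda>R^n$ contribute $\lesssim\|f\|_2^2$ in total, so $\int|Ef|^2\,d\nu\lesssim S(CR)(\log R)\|f\|_2^2$. The lemma follows by rescaling, duality and the Cauchy--Schwarz inequality. \end{proof}

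The same dealing argument shows that $\kappa(\alpha)$ does not depend on $C_d$. It is therefore also unchanged if the domain of integration in $Ef$ is enlarged by a fixed factor, keeping $\lambda\sim1$.

The next theorem is the narrow decoupling inequality. The case $k=n$ is due to Bourgain and Demeter \cite{bd}, the case $k=d-1$ is \cite[Theorem 2.3]{harris}, and the general case is in \cite[Theorem 7.1]{glmx}. When $k=2$ there are only $O(1)$ terms.

\begin{theorem}\label{narrow} Let $2\leq k\leq n$, let $p_k=\frac{2k}{k-2}$, and let $V\subseteq\R^n$ be a $k$-dimensional subspace. Let $\mathcal S$ be a set of dyadic cubes of side $\rho^{-1}$, each containing a point $\theta$ with $\dist(\gamma(\theta),V)\leq\rho^{-2}$. Let $w=(1+\rho^{-2}\dist(\cdot,P))^{-N}$, where $P$ is a cube of side $\rho^2$ and $N\geq10n$. Then for any $\eta>0$,
\[ \Big\|w\sum_{\tau\in\mathcal S}Ef_\tau\Big\|_{p_k}\lesssim_{\eta,N}\rho^\eta\Big(\sum_{\tau\in\mathcal S}\|wEf_\tau\|_{p_k}^2\Big)^{1/2}. \]
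\end{theorem}

The multilinear Kakeya inequality will be used in the following form.

\begin{theorem}[{\cite{guth}, \cite[Theorem 1]{cv}}]\label{kakeya} Let $2\leq k\leq n$. For a finite family of tubes $T\subseteq\R^n$ of unit radius, with directions $e(T)$ and weights $a_T\geq0$,
\[ \int\Big(\sum_{T_1,\dotsc,T_k}|e(T_1)\wedge\dotsb\wedge e(T_k)|\prod_{i=1}^ka_{T_i}\chi_{T_i}\Big)^{\frac1{k-1}}\lesssim\Big(\sum_Ta_T\Big)^{\frac k{k-1}}. \]
\end{theorem}

\section{Fractal inequality via narrow decoupling}

Fix a large integer $J$, let $\rho$ be a power of $2$ which is large depending on $J$, and let $R=\rho^{2J}$. In this section logarithms and entropies have base $\rho$. Constants implicit in $\lesssim$ may depend on $J$, but $O(1)$ is bounded in terms of $d$ alone, and $o(1)\to0$ as $\rho\to\infty$.

A dyadic cube $\tau\subseteq[0,1)^m$ has \emph{generation} $j$ if its side is $\rho^{-j}$. The associated Lorentz rescaling is
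\[ L_\tau x=\left(U_{\theta_\tau}(x),\rho^{-j}Y_{\theta_\tau}(x),\rho^{-2j}v\right). \]
By \eqref{shear}, $Ef_\tau=G_\tau\circ L_\tau$, where $G_\tau=Eg_\tau$ and $\|g_\tau\|_2^2=\rho^{-jm}\|f_\tau\|_2^2$. For an integer $s\geq0$, let $Q^s_\tau(x)$ be the dyadic cube of side $\rho^s$ containing $L_\tau x$. Given a random point $x$ and a random decreasing sequence of cubes $\tau_j$ of generation $j$, let
\[ F_j(s)=H\big(x\mid\tau_j,Q^s_{\tau_j}(x)\big),\qquad \phi_j=nj-F_j(2). \]
Informally, $\rho^{-\phi_j}$ is the density of the points in a typical plank of dimensions $1\times\rho^j\times\dotsb\times\rho^j\times\rho^{2j}$.

\begin{lemma}\label{chain} Let $X\subseteq B(0,R)$ be an $\alpha$-set and let $\|f\|_2=1$, with $Ef$ not identically zero on $X$. There are integers $2\leq\ell\leq n$ and $0=i_2\leq i_3\leq\dotsb\leq i_{\ell+1}=J'$, with $J'=J+O(1)$, and a random point $x\in X$ and random cubes $\tau_0\supseteq\dotsb\supseteq\tau_{J'}$, with the following properties.
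\begin{enumerate}
\item $\displaystyle\log\sum_X|Ef|^2\leq2J'-\sum_{k=2}^\ell\frac2k(\phi_{i_{k+1}}-\phi_{i_k})+O(1)$.
\item Let $3\leq k\leq\ell$, and let $\theta$ be the lowest corner of $\tau_{i_{k+1}}$ after $\tau_{i_k}$ is rescaled to $[0,1)^m$. Let $Z$ be a function of $(x,\tau_{i_k})$ which determines $\tau_{i_k}$. If $\theta_1,\dotsc,\theta_k$ are copies of $\theta$, conditionally independent given $Z$, then
\[ |\gamma(\theta_1)\wedge\dotsb\wedge\gamma(\theta_k)|\geq\rho^{-2n^2} \]
with probability at least $1-1/J$.
\end{enumerate}
\end{lemma}

\begin{proof} For $\tau$ of generation $j<2J$ and a dyadic cube $P$ of side $\rho^2$, let
\[ w=(1+\rho^{-2}\dist(\cdot,P))^{-10n(2J-j)},\qquad N_p(\tau,P)=\|wG_\tau\|_p. \]
Since $G_\tau$ has Fourier support in a fixed ball, Bernstein's inequality gives $N_p\lesssim N_{p'}$ for $p'\leq p$. If $\tau'\subseteq\tau$ has generation $j'>j$, then $\Lambda=L_{\tau'}L_\tau^{-1}$ has norm $O(1)$ and determinant $\rho^{-n(j'-j)}$. Let $a(\tau',P)=\|w\cdot(G_{\tau'}\circ\Lambda)\|_p$. Summing the weights, whose exponents decrease with $j$ for this purpose, gives
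\begin{equation}\label{sumcells} \Big(\sum_{P:\,\Lambda P\cap P'\neq\emptyset}a(\tau',P)^p\Big)^{1/p}\lesssim\rho^{n(j'-j)/p}N_p(\tau',P') \end{equation}
for every dyadic cube $P'$ of side $\rho^2$.

Choose $x\in X$ with probability $\pi_0(x)$ proportional to $|Ef(x)|^2$, and start with $\tau=[0,1)^m$ at \emph{level} $k=2$. Suppose that a cube $\tau$ of generation $j<J$ has been reached at level $k$. Let $P=Q^2_\tau(x)$ and $p=p_k$, and rescale $\tau$ to $[0,1)^m$. Call a subcube $\tau'$ of generation $j+2n$ significant if $a(\tau',P)\geq\frac12\rho^{-2nm}N_p(\tau,P)$. Select significant cubes greedily, by a fixed rule, so that each vector $\gamma(\theta_{\tau'})$ has distance more than $\rho^{-2}$ from the span of any $k$ or fewer earlier ones. Let $A=n^2J2^J$.

If $A$ cubes can be selected, which forces $k<n$, make a \emph{broad move}: pass to one of these $A$ cubes $\tau'$, each with probability $\pi=1/A$, and raise the level to $k+1$. With $P'=Q^2_{\tau'}(x)$, \eqref{sumcells} and Bernstein's inequality give
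\begin{equation}\label{broadmove} N_{p_k}(\tau,P)^2\leq\rho^{O(1)}\pi^{-1}N_{p_{k+1}}(\tau',P')^2. \end{equation}
Any $k+1$ of the selected vectors have wedge product at least $\rho^{-2k}$. Hence for any $k$-dimensional subspace $V$,
\begin{equation}\label{general} \text{at most $k$ selected cubes contain a $\theta$ with } \dist(\gamma(\theta),V)\leq\rho^{-2n}. \end{equation}

Otherwise every significant $\gamma(\theta_{\tau'})$ lies within $\rho^{-2}$ of one of $\lesssim1$ subspaces of dimension $k$. The cubes of generation $j+1$ containing no significant cube contribute at most $\frac12N_p(\tau,P)$ in total. Theorem \ref{narrow} therefore gives $N_p(\tau,P)^2\lesssim\rho^{1/J}\sum a(\tau',P)^2$, where the sum is over subcubes of generation $j+1$. In this case make a \emph{narrow move}: keep the level, and pass to one of these $\tau'$ with probability $\pi$ proportional to $a(\tau',P)^2$. With $P'=Q^2_{\tau'}(x)$, \eqref{sumcells} gives
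\begin{equation}\label{narrowmove} N_p(\tau,P)^2\lesssim\rho^{1/J}\pi^{-1}(\rho^n\omega)^{1-2/k}N_p(\tau',P')^2, \end{equation}
where $\omega\geq0$ has sum at most $1$ over $P$ when $(\tau',P')$ is fixed.

Stop on reaching a generation $J'\geq J$. Some sequence of narrow and broad moves has probability at least $2^{-J}$. Condition on it; all expectations and entropies below refer to the conditioned law. Let $\ell$ be the final level, and for $3\leq k\leq\ell$ let $i_k$ be the generation at which the broad move to level $k$ starts. Write $P_j=Q^2_{\tau_j}(x)$. By the chain rule,
\[ F_{j+1}(2)-F_j(2)\leq H(P_j\mid\tau_{j+1},P_{j+1})\leq n+o(1). \]
So $\phi_{j+1}\geq\phi_j-o(1)$, and Gibbs' inequality gives $\E\log(\rho^n\omega)\leq\phi_{j+1}-\phi_j$ in \eqref{narrowmove}.

At the last generation, $L_\tau B(0,R)$ lies in $\{|v|\leq1\}$. Plancherel's theorem in $(u,y)$ shows that $\sum N_2(\tau,P)^2\lesssim\rho^{2-mJ'}$, where the sum is over all possible values of $(\tau_{J'},P_{J'})$. Hence
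\[ \E\log N_{p_\ell}(\tau_{J'},P_{J'})^2\leq-H(\tau_{J'},P_{J'})-mJ'+O(1). \]
Moreover $\pi_0\prod\pi$ is the unconditioned probability of $(x,\tau_{J'})$, and the conditioned probability is at most $2^J$ times larger. So $-\E\log(\pi_0\prod\pi)\leq H(x,\tau_{J'})+o(1)$.

Start from $\sum_X|Ef|^2\leq\pi_0(x)^{-1}N_\infty(\tau_0,P_0)^2$, apply \eqref{broadmove} and \eqref{narrowmove} along the sequence, and take expected logarithms. There are fewer than $n$ broad moves, so
\[ \log\sum_X|Ef|^2\leq F_{J'}(2)-mJ'+\sum_{k=2}^\ell\Big(1-\frac2k\Big)(\phi_{i_{k+1}}-\phi_{i_k})+O(1). \]
Since $F_{J'}(2)-mJ'=2J'-\phi_{J'}$ and $\phi_0=O(1)$, this proves (1).

For (2), let $q$ be the unconditioned probability of the chosen sequence of moves, given $(x,\tau_{i_k})$. Then $\E(1/q)\leq2^J$. Given $(x,\tau_{i_k})$, each of the $A$ selected cubes has probability at most $1/(Aq)$. By \eqref{general}, $\gamma(\theta_i)$ lies within $\rho^{-2n}$ of the span of $\gamma(\theta_1),\dotsc,\gamma(\theta_{i-1})$ with probability at most $k2^J/A$. Summing over $i\leq k$ proves (2). \end{proof}

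The next lemma shows that a single broad move lowers the mass of planks at all later scales. Its proof uses the usual passage from multilinear inequalities to entropy inequalities, as in \cite{cce}. Let
\[ \mathcal F_j=\sup_{s\geq0}\big(F_j(s)-\alpha s\big),\qquad b_2=1,\qquad b_k=\frac{\min\{n-\alpha,n-k\}}{k}\quad(k\geq3). \]

\begin{lemma}\label{planks} In the setting of Lemma \ref{chain}, for $2\leq k\leq\ell$,
\[ \mathcal F_{i_{k+1}}\leq\mathcal F_{i_k}+(\alpha+b_k)(i_{k+1}-i_k)+O(1). \]
\end{lemma}

\begin{proof} Let $i=i_k$, $j=i_{k+1}$ and $h=j-i$, and fix $s$. Condition throughout on $\tau_i$, use the coordinates $L_{\tau_i}x$, and write $Q^s=Q^s_{\tau_i}(x)$. The variable $T=(\tau_j,Q^s_{\tau_j}(x))$ confines the point to a plank of dimensions $\rho^s\times\rho^{s+h}\times\dotsb\times\rho^{s+h}\times\rho^{s+2h}$. This plank lies in a slab of width $\sim\rho^s$ with normal $\gamma(\theta)$. It also lies in a tube of radius $\sim\rho^{s+h}$ with direction $(|\theta|^2/2,-\theta,1)$, which is the image of $\gamma(\theta)$ under a fixed orthogonal map.

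The plank meets $O(\rho^h)$ cubes $Q^{s+h}$, so $F_j(s)\leq F_i(s+h)+h+o(1)$. This proves the case $k=2$. For $k\geq3$, the chain rule gives
\begin{equation}\label{split} F_j(s)\leq H(Q^{s+h}\mid T,Q^{s+2h})+H(Q^s\mid T,Q^{s+h})+F_i(s)+o(1). \end{equation}

Let $T_1,\dotsc,T_k$ be copies of $T$, conditionally independent given $Q^s$. By Lemma \ref{chain}(2), outside an event of probability $1/J$ their slabs intersect in at most $\rho^{(n-k)h+O(1)}$ of the cubes $Q^s$ in $Q^{s+h}$. Since $h/J=O(1)$,
\[ H(Q^s\mid T_1,\dotsc,T_k,Q^{s+h})\leq(n-k)h+O(1). \]
By conditional independence, the mutual information of $Q^s$ and $(T_1,\dotsc,T_k)$ given $Q^{s+h}$ is at most $k$ times that of $Q^s$ and $T$. Hence
\begin{equation}\label{slabs} H(Q^s\mid T,Q^{s+h})\leq\Big(1-\frac1k\Big)\big(F_i(s+h)-F_i(s)\big)+\frac{n-k}{k}h+O(1). \end{equation}

Next condition on $Q^{s+2h}$, write $Q=Q^{s+h}$, and take the copies $T_1,\dotsc,T_k$ conditionally independent given $Q$. Let
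\[ \Xi=\frac1{\Pr(Q)}\Big(\prod_{r=1}^k\frac{\Pr(T_r)}{\Pr(T_r\mid Q)}\Big)^{\frac1{k-1}},\quad\text{so that}\quad\E\log\Xi=\frac{kH(Q\mid T)-H(Q)}{k-1}. \]
Let $\mathcal E$ be the event in Lemma \ref{chain}(2). Jensen's inequality for each fixed $Q$, followed by Theorem \ref{kakeya} with $a_T=\Pr(T)$, gives $\E(\Xi\chi_{\mathcal E})\leq\rho^{O(1)}$. Jensen's inequality alone gives $\E\Xi\leq\rho^{nh}$. Average these bounds over $Q^{s+2h}$, and apply the concavity of the logarithm separately on $\mathcal E$ and its complement. The result is $\E\log\Xi\leq O(1)+nh/J=O(1)$, that is,
\begin{equation}\label{tubes} H(Q^{s+h}\mid T,Q^{s+2h})\leq\frac1k\big(F_i(s+2h)-F_i(s+h)\big)+O(1). \end{equation}

Substituting \eqref{slabs} and \eqref{tubes} into \eqref{split} gives
\begin{align*} F_j(s)&\leq\frac1kF_i(s)+\Big(1-\frac2k\Big)F_i(s+h)+\frac1kF_i(s+2h)+\frac{n-k}kh+O(1)\\ &\leq\mathcal F_i+\alpha(s+h)+\frac{n-k}kh+O(1). \end{align*}
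Using the trivial bound $h+o(1)$ in place of \eqref{tubes} gives instead
\[ F_j(s)\leq\mathcal F_i+\alpha(s+h)+\frac{n-\alpha}kh+O(1). \]
The two estimates together prove the lemma. \end{proof}

\begin{theorem}\label{thm1} For $d\geq4$ and $0<\alpha\leq d$, the bound \eqref{main1} holds. \end{theorem}

\begin{proof} Let $e=n-\alpha\geq1$. Since $X$ is an $\alpha$-set, $\mathcal F_0\leq o(1)$. Lemma \ref{planks} therefore gives
\[ \phi_{i_{k+1}}\geq\sum_{r=2}^k(e-b_r)(i_{r+1}-i_r)-O(1). \]
After summation by parts, the sum in Lemma \ref{chain}(1) is a combination of $-\phi_0\geq0$ and $\phi_{i_3},\dotsc,\phi_{i_{\ell+1}}$ with positive coefficients. It is therefore at least $\sum_k\frac2k(e-b_k)(i_{k+1}-i_k)-O(1)$. Letting $\rho\to\infty$ and then $J\to\infty$ yields
\[ \kappa(\alpha)\leq1-\min_{2\leq k\leq n}\frac{e-b_k}k. \]
The quotient equals $(e-1)/2$ for $k=2$, and $e/n$ for $k=n$. For $3\leq k\leq n-2$ it is at least $e(k-1)/k^2\geq e/(k+2)\geq e/n$. For $k=d$ it equals $(e-1/d)/d$. This is at least $e/n$ if $e\geq1+1/d$, and otherwise it is at least $1/(2d)>(e-1)/2$. Thus
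\[ \kappa(\alpha)\leq\max\left\{1-\frac{d-\alpha}2,\frac\alpha{d+1}\right\}, \]
and Lemma \ref{discrete} finishes the proof. \end{proof}

\section{Incidence profiles}

From now on $R\to\infty$ along a sequence of powers of $4$, and $A\lessapprox B$ means $A\leq R^{o(1)}B$.

Call $p=(p_1,p_2,p_3,p_4)\in[0,1]^3\times[0,\frac12]$ \emph{admissible} if $p_4\geq\max\{p_1-p_2,p_2-p_3\}$. For such $p$, let $\cP(p)$ be the partition of $\R^n\times[0,1)^m$ which records the dyadic cube $\tau\ni\theta$ of side $\sim R^{-p_4}$, and the dyadic cubes of sides $\sim R^{-p_1},R^{-p_2},R^{-p_3}$ containing $U_{\theta_\tau}(x)$, $Y_{\theta_\tau}(x)$, $v$ respectively. By \eqref{shear} and admissibility, the atom of $(x,\theta)$ is contained in the set of $(x',\theta')$ with
\[ |U_\theta(x'-x)|\lesssim R^{-p_1},\quad|Y_\theta(x'-x)|\lesssim R^{-p_2},\quad|v'-v|\lesssim R^{-p_3},\quad|\theta'-\theta|\lesssim R^{-p_4}, \]
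and this set meets $O(1)$ atoms. In particular, if $p\leq p'$ coordinatewise then each atom of $\cP(p')$ meets $O(1)$ atoms of $\cP(p)$. Similarly, the common refinement $\cP(p)\vee\cP(p')$ agrees with $\cP(\max\{p,p'\})$ up to bounded multiplicity.

Consider the partitions $\cP(p)$, with $p$ in a grid whose mesh tends to zero slowly, together with the partition by the value of $x$. A sequence of sets $I=I_R\subseteq B(0,1)\times[0,1)^m$ with $\#I\leq R^{O(1)}$ is \emph{uniform} if, for every common refinement of some of these partitions, all atoms meeting $I$ contain the same number of elements of $I$ up to a factor $R^{o(1)}$. Any sequence of sets of size $R^{O(1)}$ has uniform subsets of proportion $\gtrapprox1$. To see this, pigeonhole the sizes of the atoms containing an element, and then repeatedly delete atoms which retain less than a suitable fraction $R^{-o(1)}$ of their original size. Parameters $p$ will be rounded to the grid without comment, which costs a factor $R^{o(1)}$.

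For a uniform sequence, after passing to a subsequence, the following quantities are defined up to factors $R^{o(1)}$:
\begin{itemize}
\item $R^{\cH(p)}$ is the number of atoms of $\cP(p)$ meeting $I$;
\item $R^{F(p)}$ is the number of points $x$ which occur in the part of $I$ in one such atom;
\item $R^{M(t)}$ is the number of dyadic cubes of side $\sim R^{-t}$ meeting $\{\theta:(x,\theta)\in I\}$, for any point $x$ which occurs in $I$.
\end{itemize}
These functions are Lipschitz, with constants depending only on $d$. The function $F$ is non-increasing in each variable, and
\begin{equation}\label{FH} F(p)=\text{constant}+M(p_4)-\cH(p). \end{equation}
Since $\cH$ is a limit of normalised entropies, it is submodular. Thus if $p\leq p'$ are admissible with $p_i=p_i'$, where $i\in\{3,4\}$, and $e_i$ is the $i$-th basis vector, then
\begin{equation}\label{submod} \cH(p'+he_i)-\cH(p')\leq\cH(p+he_i)-\cH(p)\qquad(h\geq0). \end{equation}

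\begin{lemma}\label{config} Suppose that $\kappa=\kappa(\alpha)>0$, and let $0<\epsilon<1/4$. There is a uniform sequence for which
\begin{gather}
\label{frostman} F(s,s,s,0)\leq\alpha(1-s)\qquad(0\leq s\leq1),\\
\label{large} M(\tfrac12)+F(1,\tfrac12,0,\tfrac12)\geq\kappa+\tfrac m2,\\
\label{twoends} \cH(1,\tfrac12,\epsilon,\tfrac12)>\cH(1,\tfrac12,0,\tfrac12).
\end{gather}
\end{lemma}

\begin{proof} Choose $\alpha$-sets $X\subseteq B(0,R)$ and nonzero functions $f$ with $\sum_X|Ef|^2\gtrapprox R^\kappa\|f\|_2^2$. Use the standard wave packet decomposition $f=\sum f_T$ (see \cite[Proposition 3.1]{harris}). Each $T$ is a translate of a plank $\{|U_\theta|\lessapprox1,\ |Y_\theta|\lessapprox R^{1/2}\}$, where $\theta=\theta(T)$ is the corner of a dyadic cube of side $R^{-1/2}$, and planks with the same $\theta$ have overlap $\lessapprox1$. The $f_T$ are almost orthogonal, $|Ef_T|\lesssim R^{-m/4}\|f_T\|_2$, and $Ef_T$ is negligible on $B(0,R)\setminus T$. After pigeonholing and normalising, it may be assumed that $f=\sum_{T\in\mathbb W}f_T$ with $\|f_T\|_2\sim1$, that $|Ef|\sim\lambda R^{-m/4}$ on $X$, and that
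\begin{equation}\label{extremal} \lambda^2R^{-m/2}\#X\gtrapprox R^\kappa\#\mathbb W. \end{equation}

Partition $\R^n$ into cubes $B$ of side $R^{1-\epsilon}$. Sort the pairs $(T,B)$ first by the dyadic size $N_1\geq1$ of $\#(X\cap T\cap B)$, and then by the dyadic number $N_2$ of cubes $B$ which have this value of $N_1$ for the given $T$. For some class $\cC$, there are $\gtrapprox\#X$ points $x\in X$ at which
\[ \Big|\sum_{T:\,(T,B)\in\cC}Ef_T(x)\Big|\gtrapprox\lambda R^{-m/4},\qquad\text{where }B\ni x. \]
The definition of $\kappa$, applied in each $B$, and \eqref{extremal} give $R^\kappa\#\mathbb W\lessapprox R^{(1-\epsilon)\kappa}N_2\#\mathbb W$. Hence $N_2\gtrapprox R^{\epsilon\kappa}$.

Let $I$ be a uniform subset, of proportion $\gtrapprox1$, of the set of pairs $(x/R,\theta(T))$ with $x\in X\cap T\cap B$ and $(T,B)\in\cC$. Then \eqref{frostman} holds because $X$ is an $\alpha$-set. Also $\#I\gtrapprox\lambda\#X$, so \eqref{extremal} gives
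\[ \frac{\#I}{\#X}\cdot\frac{\#I}{\#\mathbb W}\gtrapprox R^{\kappa+m/2}, \]
which implies \eqref{large}. Finally, $I$ involves $\lessapprox\#I/(N_1N_2)$ planks, while each atom of $\cP(1,\frac12,\epsilon,\frac12)$ contains $\lessapprox N_1$ elements of $I$. So the two sides of \eqref{twoends} differ by at least $\epsilon\kappa$. \end{proof}

Fix such a sequence. The atoms which are Lorentz images of cubes correspond to the points
\[ p(s,t)=(s+2t,s+t,s,t),\qquad s,t\geq0,\quad s+2t\leq1. \]
In the interior of this triangle, let $D_3(s,t)$ and $D_4(s,t)$ be the upper right derivatives of $\cH$ at $p(s,t)$ in the third and fourth variables. By \eqref{submod}, $D_3$ is non-increasing in $t$ and $D_4$ is non-increasing in $s$. Call $(s,t)$ \emph{regular} if there is a vector $D=(D_1,D_2,D_3,D_4)$ such that
\[ \cH(q)=\cH(p)+\langle D,q-p\rangle+o(|q-p|) \]
as $q\to p=p(s,t)$ through admissible points. Necessarily $D_1,D_3\in[0,1]$. The points $p(s,t)$ form a null set on the boundary of the admissible region, so the next lemma does not follow from Rademacher's theorem alone.

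\begin{lemma}\label{regular} Almost every $(s,t)$ is regular. \end{lemma}

\begin{proof} For almost every $(s,t)$, the point $s$ is a Lebesgue point of $D_3(\cdot,t')$ for every rational $t'$, and $D_3(s,\cdot)$ is continuous at $t$. Fix rationals $t'<t<t''$. If $q$ is admissible and close to $p=p(s,t)$, then $p(q_3,t')\leq q\leq p(q_3,t'')$. By \eqref{submod}, the upper right derivative of $\cH$ at $q$ in the third variable lies between $D_3(q_3,t'')$ and $D_3(q_3,t')$. Integrating, and letting $t',t''\to t$, gives
\[ \cH(q+he_3)-\cH(q)=hD_3(s,t)+o(|q-p|+|h|) \]
whenever $q$ and $q+he_3$ are admissible. The same argument, with the roles of $s$ and $t$ exchanged, applies to the fourth variable.

Any admissible $q$ can be moved to $p(2q_2-q_1,q_1-q_2)$ through admissible points, by changing $q_3$ and then $q_4$. The lemma therefore follows from Rademacher's theorem for the function $\cH(p(s,t))$. \end{proof}

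An atom $\cB$ of $\cP(p)$, where $p=p(s,t)$, carries natural \emph{local coordinates}. These are obtained by rescaling its cube $\tau$ to $[0,1)^m$ and replacing $x$ with $(R^{p_1}U_{\theta_\tau},R^{p_2}Y_{\theta_\tau},R^{p_3}v)$, translated so that $\cB$ is bounded. By \eqref{shear}, $\cP(p+q)$ becomes $\cP(q)$ in these coordinates, up to bounded multiplicity, for admissible $q\geq0$.

Let $\delta=R^{-h}$. Below, the exponent in $\delta^{o(1)}$ tends to zero when $R\to\infty$ and then $h\to0$. Suppose that $(s,t)$ is regular, and that $q\leq q'$ are admissible points of $[0,h]^4$. By uniformity,
\begin{equation}\label{local} \begin{gathered} \text{the part of $I$ in an atom of $\cP(p)\vee\cP(p+q)$ is empty, or is split}\\ \text{by $\cP(p+q')$ into $\delta^{o(1)}R^{\langle D,q'-q\rangle}$ pieces of essentially equal size.} \end{gathered} \end{equation}

\begin{lemma}\label{bush} If $(s,t)$ is regular, $D_3>0$ and $M'(t)$ exists, then $D_2\geq M'(t)$ and $D_4\geq M'(t)$. \end{lemma}

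\begin{proof} The second inequality follows from \eqref{FH}, since $F$ is non-increasing. For the first, use local coordinates in an atom $\cB$ meeting $I$, and fix a point $x$ occurring in it. There are $\delta^{-M'(t)+o(1)}$ directions $\theta$, lying in distinct $\delta$-cubes, with $(x,\theta)\in I\cap\cB$.

Let $\epsilon>0$. For each such $\theta$, consider the points $x'$ occurring in the atom of $\cP(p)\vee\cP(p+(0,h,0,h))$ which contains $(x,\theta)$. By \eqref{local}, their coordinates $v'$ occupy $\delta^{-D_3+o(1)}$ intervals of length $\delta$. Since $D_3>0$, most of these intervals have distance at least $\delta^\epsilon$ from $v$. Also $y'-y=-(v'-v)\theta+O(\delta)$, so for these intervals the $\delta$-cube containing $(y',v')$ determines $\theta$ up to $O(\delta^{-m\epsilon})$ choices. By \eqref{local} with $q'=(0,h,h,0)$, only $\delta^{-D_2-D_3+o(1)}$ such $\delta$-cubes are available. Hence $M'(t)+D_3\leq D_2+D_3+m\epsilon$. \end{proof}

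\section{Fractal inequality via the Furstenberg estimate}

A bounded set $A$ is a $(\delta,s,C)$-set if $|A\cap B(x,r)|_\delta\leq Cr^s|A|_\delta$ for all $x$ and all $r\in[\delta,1]$. For tubes through a common $\delta$-square, the definition is applied to their slopes.

\begin{theorem}[{\cite[Theorem 4.1]{renwang}}]\label{furstenberg} Let $s\in(0,1]$, $t\in(0,2]$ and $\epsilon>0$. There is an $\eta>0$ such that the following holds for small $\delta$. Suppose that each square of a $(\delta,t,\delta^{-\eta})$-set of dyadic $\delta$-squares in $[0,1]^2$ meets a $(\delta,s,\delta^{-\eta})$-set of $\sim N$ dyadic $\delta$-tubes. Then the total number of distinct tubes is $\gtrsim\delta^{-\min\{t,(s+t)/2,1\}+\epsilon}N$. \end{theorem}

The following consequence is a variant of the $ABC$ sum-product theorem of Orponen and Shmerkin \cite{os}. Given $\delta$ and $\eta$, call $S\subseteq\R$ \emph{$a$-sparse} if $|S\cap J|_r\leq\delta^{-\eta}(|J|/r)^a$ for all intervals $J$ and all $r$ with $\delta\leq r\leq|J|\leq1$.

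\begin{lemma}\label{exceptional} Let $0\leq a<1$, $0<b\leq1$ and $\epsilon>0$. There is an $\eta>0$ such that the following holds for small $\delta$. Let $\nu$ be a probability measure on $[-C_d,C_d]^2$ whose second marginal has $b$-sparse support, and which satisfies $\nu(J\times J')\leq\delta^{-\eta}|J|^a|J'|^b$ for intervals with lengths in $[\delta,1]$. Let $\cC$ be the set of $c\in[0,C_d]$ for which there is an $a$-sparse set $S_c$ with
\[ \nu(K_c)\geq\delta^\eta,\qquad\text{where }K_c=\{(u,v):u+cv\in S_c\}. \]
Then $|\cC|_r\leq\delta^{-\epsilon}r^{-z}$ for all $r\in[\delta,1]$, where $z=\max\{a-b,0\}$. \end{lemma}

\begin{proof} In this proof $\lessapprox$ hides factors $\delta^{-O(\eta)}$. It may be assumed that $s=z+\epsilon/2<1$. If the conclusion fails at scale $r$, then $\cC$ has an $r$-separated subset $\cC'$ with $\#\cC'\gtrsim\delta^{-\epsilon/2}r^{-s}$. Among intervals $J_0$ with length $\Delta\in[r,1]$, choose one maximising $\#(\cC'\cap J_0)\Delta^{-s}$, and let $\delta'=r/\Delta$. Then
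\[ \delta^{-\epsilon/2}(\delta')^{-s}\lesssim\#(\cC'\cap J_0)\lesssim1/\delta', \]
so $\delta'\lesssim\delta^{\epsilon/2}$. Fix $c_0\in\cC'\cap J_0$. By maximality, the slopes $(c-c_0)/\Delta$ with $c\in\cC'\cap J_0$ form a $(\delta',s,O(1))$-set.

When $|J'|>|J|$, the support of the second marginal in $J'$ can be covered by $\lessapprox(|J'|/|J|)^b$ intervals of length $|J|$. It follows that, for all intervals with lengths in $[\delta,1]$,
\begin{equation}\label{sheared} \nu\{u+c_0v\in J,\ v\in J'\}\lessapprox|J|^a|J'|^b. \end{equation}
Partition the plane into strips $\{u+c_0v\in J\}$ with $|J|=\Delta$. Each has measure $\lessapprox\Delta^a$, and each $K_c$ with $c\in\cC'\cap J_0$ meets the support of $\nu$ in $\lessapprox\Delta^{-a}$ of them. Hence each $K_c$ has measure $\gtrapprox\Delta^a$ in $\gtrapprox\Delta^{-a}$ strips. Only $\lessapprox\Delta^{-a}$ strips have this much measure, so a single strip serves for a subset $\cC''\subseteq\cC'\cap J_0$ of proportion $\gtrapprox1$.

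Rescale this strip by $(u,v)\mapsto((u+c_0v)/\Delta,v)$, and normalise the restriction of $\nu$ to it. By \eqref{sheared}, the new measure gives mass $\lessapprox\varrho^{a+b}$ to balls of radius $\varrho\geq\delta'$. The points which lie in $K_c$ for a proportion $\gtrapprox1$ of the $c\in\cC''$ have mass $\gtrapprox1$. After pigeonholing, they yield a $(\delta',a+b,\delta^{-O(\eta)})$-set of $\delta'$-squares. Each $K_c$ is covered by $\lessapprox(\delta')^{-a}$ tubes of width $\delta'$ with slope $(c-c_0)/\Delta$. Thus there are $\lessapprox(\delta')^{-a}\#\cC''$ tubes in all, with $\gtrapprox\#\cC''$ through each square. But
\[ \min\left\{a+b,\frac{a+b+s}2,1\right\}\geq a+\min\left\{b,\frac\epsilon4,1-a\right\}, \]
so this contradicts Theorem \ref{furstenberg} when $\eta$ is small enough. \end{proof}

Say that $z\in[0,1]$ \emph{controls the directions at $t$} if, for every small $\epsilon>0$, there are arbitrarily small $h>0$ for which the following holds for infinitely many $R$, with $\delta=R^{-h}$. There are a point $x$, a dyadic cube $\tau$ of side $\sim R^{-t}$, and a nonempty set $\Theta$ containing at least half of $\{\theta\in\tau:(x,\theta)\in I\}$, such that after rescaling $\tau$ to $[0,1)^m$,
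\begin{gather}
\label{control1} |\Theta|_\delta\leq\delta^{-mz-O(\epsilon)},\\
\label{control2} \big|\{\theta\in\Theta:|U_\theta(w)|\lesssim r,\ |Y_\theta(w)|\geq\delta^\epsilon\}\big|_r\leq\delta^{-O(\epsilon)}r^{-(m-1)z}
\end{gather}
for all $r\in[\delta,1]$ and all $w\in\R^n$ with $|w|\lesssim1$. Since $\nabla_\theta U_\theta(w)=Y_\theta(w)$, the set in \eqref{control2} lies near a hypersurface. In particular $z=1$ always controls the directions.

\begin{lemma}\label{directions} If $(s,t)$ is regular, with $D_3>0$ and $D_1<1$, then $z=\max\{D_1-D_3,0\}$ controls the directions at $t$. \end{lemma}

\begin{proof} The first step is to show that the directions have small pinned distance sets. Let $\eta$ be given by Lemma \ref{exceptional} for $a=D_1$, $b=D_3$ and the error exponent $\epsilon^{m+1}$. Let $h_0$ be small and $\delta_0=R^{-h_0}$. Use local coordinates in an atom $\cB$ of $\cP(p)$ meeting $I$, where $p=p(s,t)$.

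Choose $(x',\theta')$ uniformly from $I\cap\cB$. Let $\omega$ and $\cB'$ be the atoms containing it in the partitions of $\cB$ by $\cP(p+(0,h_0,0,h_0))$ and $\cP(p+(h_0,h_0,h_0,0))$ respectively. Then choose $(x,\theta)$ uniformly from $I\cap\cB'$, so that $|x-x'|\lesssim\delta_0$.

On $\omega$, both $\theta'$ and $Y_{\theta'}(x')$ are constant up to $O(\delta_0)$. Let $\theta_\omega$ be one value of $\theta'$, and let $\nu_\omega$ be the law of $(U_{\theta_\omega}(x'),v')$ given $\omega$. By \eqref{local}, $\nu_\omega$ satisfies the hypotheses of Lemma \ref{exceptional} at scale $\delta_0$, if $h_0$ is small and $R$ is large. Let $\cC_\omega$ be its exceptional set.

By \eqref{local}, $\theta$ lies in one of $\delta_0^{-D_4+o(1)}$ cubes $\varpi$ of side $\delta_0$, and each of these has probability at most $\delta_0^{D_4-o(1)}$ given $(x',\theta')$. Let $S_\varpi$ be the $C\delta_0$-neighbourhood of the set of values of $U_{\theta_\varpi}$ on the elements of $I\cap\cB$ with direction in $\varpi$. This set is $D_1$-sparse by \eqref{local}, and $\theta\in\varpi$ implies $U_{\theta_\varpi}(x')\in S_\varpi$. Call $\varpi$ light if $\Pr(U_{\theta_\varpi}(x')\in S_\varpi\mid\omega)<\delta_0^\eta$. Given $\omega$, the probability that $\theta$ lies in a light cube is then at most
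\[ \delta_0^{-D_4-o(1)}\cdot\delta_0^{D_4-o(1)}\cdot\delta_0^\eta\leq\delta_0^{\eta/2}. \]
By \eqref{shear}, on $\omega$,
\[ U_{\theta_\varpi}(x')=U_{\theta_\omega}(x')+\tfrac12|\theta_\varpi-\theta_\omega|^2v'+\text{constant}+O(\delta_0). \]
So if $\varpi$ is not light, then $\frac12|\theta_\varpi-\theta_\omega|^2\in\cC_\omega$. Hence with probability at least $1-\delta_0^{\eta/2}$,
\begin{equation}\label{pinned} \dist\left(\tfrac12|\theta-\theta'|^2,\cC_\omega\right)\lesssim\delta_0. \end{equation}

Fix a value of $\cB'$ for which the same probability bound holds conditionally. The two samples are now independent and uniform in $I\cap\cB'$. Call $(x',\theta')$ a pin if \eqref{pinned} fails with probability at most $\delta_0^{\eta/4}$ given $(x',\theta')$. All but a proportion $\delta_0^{\eta/4}$ of the elements of $I\cap\cB'$ are pins. Let $\Theta_0$ be the set of directions of pins.

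The second step is to use distances from pins as coordinates. Choose $\theta_0\in\Theta_0$. For $1\leq i\leq m$, let $\theta_i\in\Theta_0$ be farthest from the affine span of $\theta_0,\dotsc,\theta_{i-1}$, at distance $r_i$. Then $r_1\geq\dotsb\geq r_m$. For one of the $m+1$ values $h=h_0,\epsilon h_0,\dotsc,\epsilon^mh_0$, no $r_i$ lies in $(\delta,\delta^\epsilon)$, where $\delta=R^{-h}$. The same $h$ occurs for infinitely many $R$. Let $j$ be the number of $r_i$ which are at least $\delta^\epsilon$. Then $\Theta_0$ lies within $\delta$ of the affine span $\Pi$ of $\theta_0,\dotsc,\theta_j$.

Fix a pin with direction $\theta_i$ for each $i\leq j$, and let $\Theta$ be the set of $\theta\in\Theta_0$ which satisfy \eqref{pinned} for all of these pins. Most elements of $I\cap\cB'$ have direction in $\Theta$. Since $I\cap\cB'$ is a union of sets of the form $\{(x,\theta)\in I:\theta\in\tau\}$, some $x$ has at least half of its directions in $\tau$ lying in $\Theta$. The functions $g_i(\theta)=\frac12|\theta-\theta_i|^2$ satisfy
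\[ |g_i(\Theta)|_r\lesssim\delta^{-\epsilon}r^{-z}\qquad(\delta\leq r\leq1). \]

For any $\theta$, the wedge product of $\theta_1-\theta_0,\dotsc,\theta_j-\theta_0$ is a signed sum of the $j$-fold wedge products of the gradients $\nabla g_i(\theta)=\theta-\theta_i$. So some $j$ of these gradients have wedge product $\gtrsim\delta^{j\epsilon}$. Hence the unit neighbourhood of $\Theta$ in $\Pi$ can be covered by $\delta^{-O(\epsilon)}$ balls, on each of which some $j$ of the $g_i$ form a bi-Lipschitz coordinate system with constant $\delta^{-O(\epsilon)}$. It follows that $|\Theta|_r\leq\delta^{-O(\epsilon)}r^{-jz}$ for $\delta\leq r\leq1$. This proves \eqref{control1}, and also \eqref{control2} if $j<m$.

If $j=m$ and $|Y_\theta(w)|\geq\delta^\epsilon$, then by Cramer's rule one of the $m$ chosen gradients can be replaced by $\nabla_\theta U_\theta(w)$, leaving a determinant $\gtrsim\delta^{(m+1)\epsilon}$. Using $U_\theta(w)$ and the remaining $m-1$ functions $g_i$ as local coordinates proves \eqref{control2}. \end{proof}

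The maximum principle will be applied to the Lipschitz functions
\[ W(s,t)=F(p(s,t))+M(t)-\alpha(1-s-t),\qquad\cM(t)=\max_{0\leq s\leq1-2t}W(s,t). \]
By \eqref{frostman} and \eqref{large},
\begin{equation}\label{ends} \cM(0)\leq0,\qquad W(0,\tfrac12)\geq\kappa+\frac{m-\alpha}2. \end{equation}

\begin{lemma}\label{window} Let $\alpha\geq2$, and let $M$ and $\cM$ be differentiable at $t\in(0,\frac12)$. Suppose that $z$ controls the directions at $t$. Suppose also that $D_3(\cdot,t)\leq b\leq1$ almost everywhere near the set where $W(\cdot,t)$ is maximal. Then
\[ \cM'(t)\leq(m-1)z+b. \]
\end{lemma}

\begin{proof} Let $\epsilon>0$, and take a small $h$, together with $x$, $\tau$ and $\Theta$, as in the definition of control. Write $M'=M'(t)$. By \eqref{control1}, $M'\leq mz+O(\epsilon)\leq(m-1)z+1+O(\epsilon)$.

Let $s$ maximise $W(\cdot,t+h)$, and write $F[q]=F(p(s,t)+q)$. For small $h$, the bound $D_3(\cdot,t)\leq b$ holds almost everywhere on $[s,s+2h]$. By \eqref{FH} and \eqref{submod}, at admissible points with $0\leq q_3\leq q_3'\leq q_2\leq2h$,
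\begin{equation}\label{ray} F[2h,q_2,q_3,h]\leq F[2h,q_2,q_3',h]+b(q_3'-q_3). \end{equation}
Let $g(r)=F[2h,r,r,h]$, and choose $r\in[h,2h]$ to maximise $g(r)+(b+\epsilon)r$. Then
\begin{equation}\label{reduce} F(p(s,t+h))=F[2h,h,0,h]\leq g(h)+bh\leq g(r)+br+\epsilon h. \end{equation}
The main point is the inequality
\begin{equation}\label{kaufman} g(r)\leq F[r,r,r,0]+\big((m-1)z-M'\big)(2h-r)+O(\epsilon h). \end{equation}

If $r>2h-\epsilon h$, then \eqref{kaufman} holds because $F$ is non-increasing. Otherwise let $r'=r+\epsilon h$. By \eqref{ray} and the choice of $r$,
\begin{equation}\label{spread} F[2h,r',r,h]\leq g(r')+b\epsilon h\leq g(r)-\epsilon^2h. \end{equation}
Use local coordinates for $p(s,t)$ and $\tau$, centred at $x$. For each $\theta\in\Theta$ with $(x,\theta)\in I$, the atom of $\cP(p(s,t)+(2h,r,r,h))$ containing $(x,\theta)$ has $\gtrapprox R^{g(r)}$ points $x'$. For each of them, $w=R^r(x'-x)$ satisfies
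\[ |w|\lesssim1,\qquad|U_\theta(w)|\lesssim R^{r-2h}. \]
By \eqref{spread}, most of them also satisfy $|Y_\theta(w)|\geq\delta^\epsilon$.

As $\theta$ varies, all of these points $x'$ belong to a set of size $\lessapprox R^{F[r,r,r,0]}$. By \eqref{control2}, for a fixed $x'$ the corresponding $\theta$ lie in at most $\delta^{-O(\epsilon)}R^{(m-1)z(2h-r)}$ cubes of side $R^{r-2h}$. By uniformity, each such cube contains a proportion $\lessapprox R^{M(t)-M(t+2h-r)}$ of the directions of $x$ in $\tau$. Counting the pairs $(\theta,x')$ in these two ways proves \eqref{kaufman}.

Finally, $F[r,r,r,0]\leq\cM(t)-M(t)+\alpha(1-s-r-t)$. Combining this with \eqref{reduce} and \eqref{kaufman} gives
\[ \cM(t+h)-\cM(t)\leq bh+(m-1)z(2h-r)+(M'+b-\alpha)(r-h)+O(\epsilon h). \]
Since $b\leq1$ and $\alpha\geq2$, the coefficient $M'+b-\alpha$ is at most $(m-1)z+O(\epsilon)$. Dividing by $h$, and letting $h\to0$ and then $\epsilon\to0$, proves the lemma. \end{proof}

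\begin{theorem}\label{thm2} For $d\geq4$ and $0<\alpha\leq d$, the bound \eqref{main2} holds. \end{theorem}

\begin{proof} By Lemma \ref{discrete} and the monotonicity of $\kappa$, it suffices to show that
\begin{equation}\label{goal} \kappa(\alpha)\leq(d-1)\Big(\frac\alpha d-\frac12\Big)\qquad\text{for }\frac d2\leq\alpha\leq d. \end{equation}
Assume that $\kappa(\alpha)>0$, and take the sequence given by Lemma \ref{config} for a small $\epsilon$. Let $t_1=\frac12-\epsilon$ and $c_*=(d-2)\alpha/d$. Note that $c_*\geq1$ and $\alpha\geq2$.

Let $z(t)$ be the infimum of $\max\{D_1-D_3,0\}$ over the regular points $(s,t)$ with $D_3>0$ and $D_1<1$, and let $z(t)=1$ if there are none. This function is Lebesgue measurable, since projections of Borel sets are. At any regular point with $D_3>0$ at which $M'(t)$ exists, \eqref{FH} and Lemma \ref{bush} give
\[ \partial_tW=\alpha+2M'-2D_1-D_2-D_4\leq\alpha-2D_1. \]
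By the definition of $z$, at such a point
\begin{equation}\label{envelope} \partial_tW\leq\begin{cases}\alpha-2\min\{1,z(t)+D_3\}&\text{if }z(t)>0,\\ \alpha&\text{if }z(t)=0.\end{cases} \end{equation}

Let $\mathcal S$ be the set of $s\in(0,1)$ such that $(s,t)$ is regular for almost every $t$. It has full measure, by Lemma \ref{regular}. For $0<t\leq t_1$, define
\[ \mathcal G(t)=\{s\in\mathcal S:s<1-2t,\ D_3(s,t)>0\},\qquad\cN(t)=\sup_{s\in\mathcal G(t)}W(s,t)\leq\cM(t). \]
The sets $\mathcal G(t)$ shrink as $t$ increases. By \eqref{twoends} and \eqref{submod}, $\int_0^\epsilon D_3(s,t_1)\,ds>0$. So $\mathcal G(t_1)$ meets $(0,\epsilon)$, and
\begin{equation}\label{final} \cN(t_1)\geq W(0,\tfrac12)-O(\epsilon). \end{equation}
Integrating \eqref{envelope} with $s\in\mathcal G(t)$ fixed gives $\cN(t)-\cN(t')\leq\int_{t'}^t(\alpha-2z)$ for $t'<t$. Hence $\cN$ is the sum of a Lipschitz function and a non-increasing function, and
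\begin{equation}\label{Nprime} \cN'\leq\alpha-2z\quad\text{almost everywhere.} \end{equation}

It will be shown that
\begin{equation}\label{potential} \frac{d-2}d\cN'+\frac2d\cM'\leq c_*\quad\text{almost everywhere on }(0,t_1). \end{equation}
Fix a Lebesgue point $t$ of $z$ at which $M$, $\cM$ and $\cN$ are differentiable and \eqref{Nprime} holds, and write $z=z(t)$. Let $b$ be the largest limit of values $D_3(s_i,t)$ along sequences $s_i\in\mathcal S$ which converge to a maximiser of $W(\cdot,t)$. Lemmas \ref{directions} and \ref{window}, applied with values arbitrarily close to $z$ and $b$, give
\begin{equation}\label{Mprime} \cM'(t)\leq(d-2)z+b. \end{equation}
If $b=0$, then \eqref{potential} follows from \eqref{Nprime} and \eqref{Mprime}, because the terms involving $z$ cancel.

If $b>0$, then a maximiser lies in the closure of $\mathcal G(t)$, so $\cN(t)=\cM(t)$. Since $\cN\leq\cM$, the two derivatives agree at $t$, and it remains to check that $\cM'(t)\leq c_*$. This follows from \eqref{Mprime} if $z=0$, since $b\leq1\leq c_*$. It also follows from \eqref{Mprime} if $z+b\leq\alpha/d$.

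Suppose finally that $z>0$ and $z+b>\alpha/d$. Take a sequence $s_i$ realising $b$, and integrate \eqref{envelope} with $s=s_i$ over $[t',t]$, using that $D_3(s_i,\cdot)\geq D_3(s_i,t)$ there. Let $i\to\infty$ and then $t'\to t$. Since $t$ is a Lebesgue point of $z$, the result is
\[ \cM'(t)\leq\alpha-2\min\{1,z+b\}\leq\alpha-\frac{2\alpha}d=c_*. \]
This proves \eqref{potential}.

The singular part of $\cN$ is non-increasing, and $\cN\leq\cM$ with $\cM(0)\leq0$. Integrating \eqref{potential} therefore gives $\cN(t_1)\leq c_*/2$. By \eqref{ends} and \eqref{final},
\[ \kappa(\alpha)\leq\frac{\alpha+c_*-m}2+O(\epsilon)=(d-1)\Big(\frac\alpha d-\frac12\Big)+O(\epsilon). \]
Letting $\epsilon\to0$ proves \eqref{goal}. \end{proof}

\end{document}
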